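\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\cP}{\mathcal P}
\newcommand{\ZZ}{\mathbb Z}

\title{The sharp exponent at the polynomial-to-exponential transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H os--Hajnal Ramsey number $r_k(s,e;t)$ stops being polynomial in $t$ when $e$ exceeds $g_k(s)$, the size of the largest iterated blowup of an edge on $s$ vertices. For $k=3$ this is due to Ascoli, He, and Yu, who proved $r_3(s,g_3(s)+1;t)=2^{\Omega(t^{2/3})}$ and conjectured that $t^{2/3}$ can be replaced by $t$. We prove the sharp estimate $r_3(s,g_3(s)+1;t)=2^{\Theta(t\log t)}$ for a set of $s$ of positive lower density. We do not obtain it for every $s$, but we reduce that statement to finitely many cases of an extremal problem. For $k\ge4$ we prove $r_k(s,g_k(s)+1;t)=2^{\Theta(t\log t)}$ for all $s>k(k-2)$. The main step is an exact recursion, valid for all large orders, for the maximum number of copies of a rainbow triangle in an edge-colored tournament.
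\end{abstract}

\section{Introduction}

Off-diagonal Ramsey numbers of graphs are polynomial, while those of $k$-uniform hypergraphs ($k$-graphs) are at least exponential once $k\ge3$. To locate the change, Erd\H os and Hajnal \cite{EH} studied the following function.

\begin{definition}
Let $r_k(s,e;t)$ be the least $N$ for which every red/blue coloring of $K_N^{(k)}$ has a blue $t$-clique or an $s$-set spanning at least $e$ red edges.
\end{definition}

Throughout, $k$ and $s$ are fixed and $t\to\infty$. Put $g_k(n)=0$ for $n<k$. For $n\ge k$, let $g_k(n)$ be the maximum of $\prod_i n_i+\sum_i g_k(n_i)$ over partitions $n=n_1+\dots+n_k$ into positive parts. This counts the edges of the largest iterated blowup of an edge. The maximum is attained by the \emph{equitable} partition, whose parts differ by at most one \cite[Appendix]{MR}.

Erd\H os and Hajnal proved that $r_k(s,g_k(s);t)$ is polynomial in $t$, and predicted that $r_k(s,g_k(s)+1;t)$ is exponential in a power of $t$. Mubayi and Razborov \cite{MR} confirmed this for $k\ge4$ with the bound $2^{\Omega(t)}$. For $k=3$, Conlon, Fox, and Sudakov \cite{CFS} obtained $2^{\Omega(t)}$ when $s$ is \emph{nice}, meaning a power of $3$ or a sum or difference of two powers of $3$. Ascoli, He, and Yu \cite{AHY} then proved $r_3(s,g_3(s)+1;t)=2^{\Omega(t^{2/3})}$ for all $s>3$, and asked for more.

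\begin{conj}[Ascoli, He, and Yu \cite{AHY}]\label{conj:AHY}
If $s>3$, then $r_3(s,g_3(s)+1;t)=2^{\Omega(t)}$.
\end{conj}

Only $O(\log^2x)$ integers up to $x$ are nice. To our knowledge, the order of $\log r_3(s,g_3(s)+1;t)$ has been determined only for $s=4$, where Fox and He \cite{FH} showed that it is $t\log t$. Our main theorem gives this order, and hence Conjecture~\ref{conj:AHY}, for a positive proportion of all $s$.

\begin{thm}\label{thm:main}
There are absolute constants $m$, $C$, and $n_0$ with the following properties.
\begin{enumerate}[(a)]
\item We have
\[r_3(s,g_3(s)+1;t)=2^{\Theta(t\log t)}\]
whenever $4\le s\le10$, or $s>3$ is nice, or $|s-3^{m+j}|\le3^j$ for some integer $j\ge0$. These $s$ form a set of positive lower density.
\item For every $s>3$ we have $r_3(s,g_3(s)+1;t)=2^{O(t\log t)}$, and for every large $s$ we have $r_3(s,g_3(s)+Cs;t)=2^{\Omega(t\log t)}$.
\item If the function $I_3$ defined below equals $g_3$ for all $n<n_0$, then the estimate in (a) holds for every $s>3$.
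\end{enumerate}
\end{thm}

We have not verified the hypothesis of (c), so Conjecture~\ref{conj:AHY} remains open for the $s$ not listed in (a). The lower bound in (b) may be compared with \cite{CFS}, which gives $2^{\Omega(t)}$ with $O(s\log s)$ extra edges.

In higher uniformity we determine the order of the exponent for all but finitely many $s$.

\begin{thm}\label{thm:higher}
For $s>k\ge4$ we have $r_k(s,g_k(s)+1;t)=2^{\Omega(t\log t)}$. If $s>k(k-2)$, then $r_k(s,g_k(s)+1;t)=2^{\Theta(t\log t)}$.
\end{thm}

Some restriction on $s$ is needed in the second statement. Bai, Hu, Liu, and Wang \cite{BHLW} and Mulrenin and Pohoata \cite{MP} recently showed that the exponent has order $t^{k-2}\log t$ when $s=k+1$.

The exponent $t^{2/3}$ in \cite{AHY} comes from a coloring of \cite{CFGY} whose red tight components are all tripartite. We use instead the palette colorings of Conlon, Fox, Gunby, He, Mubayi, Suk, and Verstra\"ete \cite{CFG}, which build on \cite{FH} and were extended to higher uniformity in \cite{BHLW,MP}. These have smaller blue cliques, but their red edges satisfy only the following weaker condition.

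\begin{definition}
A \emph{$k$-labeling} of a set $V$ assigns to each ordered pair of distinct vertices a \emph{role} $a(u,v)\in\ZZ_k$, with $a(u,v)\ne a(v,u)$. A $k$-set is \emph{good} if it can be written as $\{x_i:i\in\ZZ_k\}$ with $a(x_i,x_j)=i$ for all $i\ne j$. Let $I_k(n)$ be the maximum number of good sets in a $k$-labeling of $n$ vertices.
\end{definition}

Color each pair by its two roles and orient it from the smaller role to the larger. The good sets become the copies of a rainbow tournament, so $I_k$ is the inducibility function of Mubayi and Razborov. They proved that $I_k=g_k$ for $k\ge4$ \cite[Theorem 2.1]{MR}, and their argument does not apply to $k=3$. That case contains a conjecture of Erd\H os and Hajnal on ordered rainbow triangles (see \cite[Section 1]{MR}). Our main extremal result is that $I_3$ eventually obeys the same recursion as $g_3$.

\begin{thm}\label{thm:recursion}
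There is an $n_0$ such that, for $n\ge n_0$ with equitable partition $n=n_1+n_2+n_3$,
\[I_3(n)=n_1n_2n_3+I_3(n_1)+I_3(n_2)+I_3(n_3).\]
\end{thm}

The good triples of a labeling can form tight components that are not tripartite. For example, let $v_j$ have role $j\bmod3$ towards its neighbors in the $3$-graph with edges $v_1v_2v_3$, $v_2v_3v_4$, $v_3v_4v_5$, $v_4v_5v_1$, except that $v_1$ has role $0$ towards $v_4$ and $v_5$. All four edges are good, and they form a tight $5$-cycle minus an edge. Thus the Tur\'an theorem of \cite{AHY} does not apply here, and neither does the stability theorem of Balogh and Luo \cite{BL}, which forbids this $3$-graph.

\section{Proof Outline}

We first reduce the Ramsey problem to the study of $I_k$, and then express $I_3$ in terms of tournaments. Section~\ref{sec:small} treats small $n$, and Section~\ref{sec:large} proves Theorem~\ref{thm:recursion}. Section~\ref{sec:upper} gives the upper bound in every uniformity.

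\subsection{Reduction to the extremal problem}

Given labelings of disjoint sets $V_i$ $(i\in\ZZ_k)$, we may give each vertex of $V_i$ role $i$ towards all vertices outside $V_i$. Hence
\begin{equation}\label{eq:super}
I_k(n_1+\dots+n_k)\ge\prod_i n_i+\sum_i I_k(n_i),
\end{equation}
and in particular $I_k\ge g_k$. We prove the following two bounds.

\begin{prop}\label{prop:lower}
For $s>k\ge3$ we have $r_k(s,I_k(s)+1;t)=2^{\Omega(t\log t)}$.
\end{prop}

\begin{prop}\label{prop:upper}
For $k\ge3$ and $s>k(k-2)$ we have $r_k(s,g_k(s)+1;t)=2^{O(t\log t)}$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:higher}]
Theorem~\ref{thm:higher} follows from the two propositions and the equality $I_k=g_k$ of Mubayi and Razborov.

For $k=3$, Proposition~\ref{prop:upper} gives all the upper bounds. Put $E(n)=I_3(n)-g_3(n)\ge0$. By Proposition~\ref{prop:lower}, it remains to bound $E$. Theorem~\ref{thm:recursion} gives
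\[E(n)=E(n_1)+E(n_2)+E(n_3)\qquad(n\ge n_0).\]
Induction yields (c). It also yields $E(n)\le C'n$ with $C'=\max_{n<n_0}E(n)/n$, and hence (b).

Lemma~\ref{lem:small} below shows that $E(n)=0$ when $n\le10$ or $n$ is nice. Choose $m$ with $3^m>n_0$. The numbers $3^m-1$, $3^m$, $3^m+1$ are nice. If $j\ge1$ and $|s-3^{m+j}|\le3^j$, then each part of the equitable partition of $s$ is within $3^{j-1}$ of $3^{m+j-1}$. So $E(s)=0$ by induction on $j$. These intervals contain at least $2x/(3(3^m+1))$ integers up to $x$ for all large $x$, which proves (a).
\end{proof}

\subsection{Palettes}

Let $h=\binom k2$, and index the coordinates of $[q]^h$ by the pairs $i<j$ in $[k]$. A \emph{palette} is a set $\cP\subseteq[q]^h$. The next two lemmas are variants of results in \cite{CFG,BHLW,MP}. We prove them in Appendix~\ref{app}.

\begin{lemma}\label{lem:palette}
For $h\ge3$ and $g\ge2$ there is an $\eta\in(0,1)$ such that, for every large $q$, some palette $\cP\subseteq[q]^h$ has the following properties.
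\begin{enumerate}[(a)]
\item Each tuple has distinct entries. Any set of at most $g$ tuples can be ordered so that each has at most one entry occurring in an earlier tuple.
\item $\cP$ meets every product of $h$ subsets of $[q]$ of size at least $q^{1-\eta}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:count}
Fix $k$ and $\eta$. Let $M$ be large, let $q=\lfloor M^{1/(4h)}\rfloor$, and let $\cP$ satisfy (b). Let $V_1,\dots,V_k$ be disjoint $M$-sets, and let $\phi$ assign independent uniform elements of $[q]$ to the pairs between them. The probability that $(\phi(v_iv_j))_{i<j}\notin\cP$ for all $(v_1,\dots,v_k)\in V_1\times\dots\times V_k$ is at most $q^{-\eta M^2/8}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take $g=\binom sk$ and $M=\lfloor t/k\rfloor$, and take $\eta,q,\cP$ as in the lemmas. Put $N=\lfloor q^{\eta M^2/(9t)}\rfloor=2^{\Omega(t\log t)}$, and choose $\phi:\binom{[N]}2\to[q]$ uniformly at random. Color $v_1<\dots<v_k$ red if $(\phi(v_iv_j))_{i<j}\in\cP$, and blue otherwise. Every $t$-set contains $M$-sets $V_1<\dots<V_k$. The expected number of blue $t$-cliques is therefore at most $N^tq^{-\eta M^2/8}<1$, and we fix a $\phi$ with none.

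Let $S$ be an $s$-set. Its red edges use at most $g$ tuples, which we order as in Lemma~\ref{lem:palette}(a). For each tuple $\pi$ in turn, choose a bijection $\sigma_\pi:[k]\to\ZZ_k$ and tag each entry $\pi_{ij}$ with the ordered pair $(\sigma_\pi(i),\sigma_\pi(j))$. At most one entry of $\pi$ is already tagged, so $\sigma_\pi$ can be chosen to agree with the existing tags.

For $u<v$ in $S$, let $(a(u,v),a(v,u))$ be the tag of $\phi(uv)$, or an arbitrary pair of distinct roles if there is no tag. If $v_1<\dots<v_k$ is red with tuple $\pi$, then $a(v_i,v_j)=\sigma_\pi(i)$ for all $j\ne i$. So every red edge in $S$ is good, and there are at most $I_k(s)$ of them.
\end{proof}

\subsection{From labelings to tournaments}

Until the end of Section~\ref{sec:large}, we take $k=3$ and write $I=I_3$. Given a labeling, direct $u\to v$ when $a(v,u)=a(u,v)+1$, and give this arc the \emph{color} $\chi(uv)=a(u,v)\in\ZZ_3$. Then a triple is good exactly when it is a cyclic triangle in which each arc has color one more than the preceding arc. We call all other cyclic triangles \emph{bad}.

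Write $\delta(v)=d^+(v)-d^-(v)$. A tournament has $\binom n3-\sum_v\binom{d^+(v)}2$ cyclic triangles, so
\begin{equation}\label{eq:identity}
\#\{\text{good triples}\}=\frac{n^3-n}{24}-\frac18\sum_v\delta(v)^2-\#\{\text{bad triangles}\}.
\end{equation}
Thus $I(n)\le T(n)$, where $T(n)=(n^3-n)/24$ for odd $n$ and $T(n)=(n^3-4n)/24$ for even $n$. Comparing with $T(n)$ is the approach of Conlon, Fox, and Sudakov \cite{CFS}, who proved that
\begin{equation}\label{eq:CFS}
T(n)-g_3(n)=O(n\log n),\qquad\text{and}\qquad T(n)=g_3(n)\ \text{ for nice } n.
\end{equation}
The explicit description of the nice numbers is from \cite[Section 2.3]{AHY}.

\section{Small $n$ and degrees}\label{sec:small}

\begin{lemma}\label{lem:small}
We have $I(n)=g_3(n)$ if $n\le10$ or $n$ is nice.
\end{lemma}

\begin{proof}
The nice case follows from \eqref{eq:CFS}, and it leaves only $n\in\{5,7\}$. For these values $T(n)=g_3(n)+1$. Suppose a labeling has $T(n)$ good triples. By \eqref{eq:identity}, all in- and out-degrees equal $d=(n-1)/2$ and there are no bad triangles.

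In a regular tournament every arc lies in a cyclic triangle, and every vertex lies in $d(d+1)/2$ of them. So each role used by a vertex $v$ is used towards both an in-neighbor and an out-neighbor. If $v$ uses more than one role, it lies in at most $(d-1)^2+1<d(d+1)/2$ good triples, as $d\in\{2,3\}$. Hence every vertex uses a single role. Distinct vertices must then use distinct roles, so $n\le3$, a contradiction.
\end{proof}

For large $n$, we need a lower bound on the number of good triples at each vertex.

\begin{lemma}\label{lem:increment}
We have
\[n^2/8-O(\log n)\le I(n+1)-I(n)\le(n+1)^2/8.\]
In a labeling with $I(n)$ good triples, every vertex lies in at least $n^2/8-O(n)$ of them.
\end{lemma}

\begin{proof}
In an extremal labeling of $n$ vertices, some vertex lies in at least $3I(n)/n$ good triples. Adding a copy of it gives $I(n+1)-I(n)\ge3I(n)/n$. Deleting a vertex in the fewest good triples from an extremal labeling of $n+1$ vertices gives $I(n+1)-I(n)\le3I(n+1)/(n+1)$. Now use $g_3\le I\le T$ and \eqref{eq:CFS}. The last statement holds because deleting any vertex leaves at most $I(n-1)$ good triples.
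\end{proof}

\section{The recursion for large $n$}\label{sec:large}

Fix a labeling of $n$ vertices with $I(n)$ good triples. All asymptotics are as $n\to\infty$, uniformly over vertices, and all subscripts are in $\ZZ_3$. By \eqref{eq:identity} and \eqref{eq:CFS}, there are $O(n\log n)$ bad triangles, and every in- and out-degree is $n/2+o(n)$.

We first find the expected structure on almost all vertices. The idea is to classify the vertices by their relation to one good triangle, chosen so that exchanging one of its vertices cannot increase its codegree sum.

\begin{lemma}\label{lem:core}
There are disjoint sets $A_0,A_1,A_2$, each of size $n/3+o(n)$, such that $x\to y$ and $\chi(xy)=i$ for all $x\in A_i$ and $y\in A_{i+1}$.
\end{lemma}

\begin{proof}
Call a vertex \emph{typical} if it lies in at most $\sqrt n$ bad triangles. All but $o(n)$ vertices are typical.

\medskip\noindent\textbf{Step 1: choosing a triangle.}
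Let $\kappa(e)$ be the number of cyclic triangles containing an arc $e$. For a cyclic triangle, let $\Phi$ be the sum of $\kappa$ over its three arcs. A fourth vertex forms a cyclic triangle with at most one of these arcs, so $\Phi\le n$.

There are $(1+o(1))n^3/24$ cyclic triangles, and the sum of $\Phi$ over them is $\sum_e\kappa(e)^2$. By the Cauchy--Schwarz inequality, the average of $\Phi$ is at least $(3/4-o(1))n$. All but $o(n^3)$ cyclic triangles are good and have three typical vertices. Among those, choose one maximizing $\Phi$, so that $\Phi\ge(3/4-o(1))n$. Call its vertices the \emph{roots} $r_0,r_1,r_2$, with $r_i\to r_{i+1}$ of color $i$.

Discard the roots, the atypical vertices, and every vertex lying in a bad triangle with a root. This discards $o(n)$ vertices. Every cyclic triangle containing a root and a remaining vertex is good. We partition the remaining vertices into
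\[U_i=\{x:r_{i-1}\to x\to r_{i+1}\},\quad P^+=\{x:x\to r_0,r_1,r_2\},\quad P^-=\{x:r_0,r_1,r_2\to x\}.\]
Since $\Phi=|U_0|+|U_1|+|U_2|+o(n)$, we have
\begin{equation}\label{eq:P}
|P^+|+|P^-|\le n/4+o(n).
\end{equation}
Split $U_i$ into the set $U_i^+$ of out-neighbors of $r_i$ and the set $U_i^-$ of in-neighbors of $r_i$.

For $x\in U_i$, the good triangle $xr_{i+1}r_{i-1}$ gives $\chi(xr_{i+1})=i$ and $\chi(r_{i-1}x)=i-1$. Call an arc from $U_{i+1}$ to $U_i$ \emph{backward}. For $x\in U_i$ and $y\in U_{i+1}$ we have the following facts.
\begin{enumerate}[(i)]
\item If $x\to y$, then $\chi(xy)=i$. This comes from the triangle $x\to y\to r_{i-1}\to x$.
\item If $y\to x$ and $y\in U_{i+1}^+$, then $\chi(yx)=i-1$. This comes from $y\to x\to r_{i+1}\to y$.
\item If $y\to x$ and $x\in U_i^-$, then $\chi(yx)=i+1$. This comes from $y\to x\to r_i\to y$.
\item By (ii) and (iii), there is no backward arc from $U_{i+1}^+$ to $U_i^-$.
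\end{enumerate}

Negating all roles preserves the good triples and reverses all arcs. It exchanges $U_i^+$ with $U_{-i}^-$ and $P^+$ with $P^-$. We call this symmetry \emph{duality}.

\medskip\noindent\textbf{Step 2: a local inequality.}
For $x\in U_i^+$, define the following numbers.
\[\begin{array}{ll}
f(x):\ \text{out-neighbors in }U_i^-, & \ell(x):\ \text{in-neighbors in }U_i^+,\\
w(x):\ \text{out-neighbors in }U_{i-1}, & u(x),\,u'(x):\ \text{in-neighbors in }U_{i+1}^+,\ U_{i+1}^-\text{ respectively},\\
p(x):\ \text{out-neighbors in }P^+, & p'(x):\ \text{in-neighbors in }P^-.
\end{array}\]
By (iv), the vertices counted by $w(x)$ lie in $U_{i-1}^+$. We claim that
\begin{equation}\label{eq:local}
f(x)+w(x)\ge\ell(x)+u(x)-o(n).
\end{equation}
We may take $i=0$, and we omit $x$ from the notation.

Among the remaining vertices, $r_0$ has out-neighborhood $U_0^+\cup U_1\cup P^-$ and in-neighborhood $U_0^-\cup U_2\cup P^+$. Since $d^+(x)=d^+(r_0)+o(n)$, we get
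\begin{equation}\label{eq:balance}
f+w+p=\ell+u+u'+p'+o(n).
\end{equation}

Next, the out-neighborhood of $r_1$ is $U_1^+\cup U_2\cup P^-$, and the in-neighborhood of $r_2$ is $U_2^-\cup U_1\cup P^+$. Using (iv),
\[\kappa(xr_1)=|U_2|-w+u+p'+o(n),\qquad \kappa(r_2x)=|U_1|-u-u'+p+o(n).\]
The triangle $xr_1r_2$ is good and has typical vertices. By maximality, these two numbers sum to at most $|U_1|+|U_2|+o(n)$. That is,
\begin{equation}\label{eq:swap}
p+p'\le u'+w+o(n).
\end{equation}

Finally, $w$ and $p$ cannot both be positive. If $x\to z\in U_2$, the triangle $r_0\to x\to z\to r_0$ gives $\chi(r_0x)=0$. If $x\to z\in P^+$, the triangle $x\to z\to r_2\to x$ gives $\chi(xz)=0$, and then $r_0\to x\to z\to r_0$ gives $\chi(r_0x)=2$.

If $p=0$, then \eqref{eq:local} follows from \eqref{eq:balance}. If $w=0$, it follows from \eqref{eq:balance} and \eqref{eq:swap}.

\medskip\noindent\textbf{Step 3: removing the backward arcs.}
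Let $U^+=\bigcup_iU_i^+$ and $Y=\{x\in U^+:u(x)>0\}$. Suppose $x\in U_i^+$ has an in-neighbor $y\in U_{i+1}^+$. Each out-neighbor $x'\in U_i^-$ of $x$ satisfies $x'\to y$ by (iv). By (i) and (ii), $\chi(x'y)=i$ and $\chi(yx)=i-1$, so the cyclic triangle $y\to x\to x'\to y$ is bad. As $x$ is typical,
\[f(x)\le\sqrt n\qquad\text{for all }x\in Y.\]

Each arc counted by $w$ at its tail is counted by $u$ at its head, which lies in $Y$. Therefore $\sum_{x\in Y}w(x)\le\sum_{x\in Y}u(x)$. Summing \eqref{eq:local} over $Y$ now gives
\[\sum_i\binom{|Y\cap U_i|}2\le\sum_{x\in Y}\ell(x)\le|Y|\cdot o(n),\]
so $|Y|=o(n)$. In particular, $w(x)\le|Y|=o(n)$ for all $x\in U^+$.

Let $E^+=\{x\in U^+:f(x)\le\sqrt n\}$, which contains $Y$. By \eqref{eq:local}, every $x\in E^+$ has $\ell(x)=o(n)$. Any $j$ vertices of $U_i^+$ include one with $\ell\ge(j-1)/2$, so $|E^+|=o(n)$. Define $E^-$ by duality. Then $|E^-|=o(n)$, and:
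\begin{itemize}
\item each $x\in U_i^+\setminus E^+$ has more than $\sqrt n$ out-neighbors in $U_i^-$ and no in-neighbor in $U_{i+1}^+$;
\item each $y\in U_{i+1}^-\setminus E^-$ has more than $\sqrt n$ in-neighbors in $U_{i+1}^+$ and no out-neighbor in $U_i^-$.
\end{itemize}

Put $A_i=U_i\setminus(E^+\cup E^-)$, and suppose $y\to x$ with $x\in A_i$ and $y\in A_{i+1}$. By (iv) and the two properties above, $x\in U_i^+$ and $y\in U_{i+1}^-$.

There are more than $\sqrt n$ vertices $x'\in U_i^-$ with $x\to x'$, and each has $x'\to y$ of color $i$. Since $x$ is typical, one of the triangles $y\to x\to x'\to y$ is good, so $\chi(yx)=i+1$. Likewise, there are more than $\sqrt n$ vertices $y'\in U_{i+1}^+$ with $x\to y'\to y$, and $\chi(xy')=i$ for each. One of these triangles is good, so $\chi(yx)=i-1$, a contradiction. By (i), all arcs between the sets $A_i$ have the required directions and colors.

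\medskip\noindent\textbf{Step 4: the sizes.}
Let $A=A_0\cup A_1\cup A_2$. Each vertex of $A$ meets only $o(n)$ backward arcs. By \eqref{eq:swap} and its dual, there are $o(n^2)$ arcs from $A$ to $P^+$ and from $P^-$ to $A$. On the other hand, \eqref{eq:P} shows that each vertex of $P^+$ has at least $n/4-o(n)$ in-neighbors in $A$. Hence $|P^+|=o(n)$. Dually $|P^-|=o(n)$, so $|A|=n-o(n)$.

Summing $\delta$ over $A_i$ gives
\[|A_i|\,(|A_{i+1}|-|A_{i-1}|)=o(n^2).\]
Apply this to the largest set, which has size at most $n/2+o(n)$ because it lies in the out-neighborhood of a root. The other two sizes then differ by $o(n)$ and are at least $n/4-o(n)$. Applying it to a second set shows that all three sizes are $n/3+o(n)$.
\end{proof}

Next we place the remaining vertices.

\begin{lemma}\label{lem:place}
For every vertex $v$ there is an $i$ such that $v\to y$ with color $i$ for all but $o(n)$ vertices $y\in A_{i+1}$, and $z\to v$ with color $i-1$ for all but $o(n)$ vertices $z\in A_{i-1}$.
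\end{lemma}

\begin{proof}
The number of cyclic triangles at $v$ is $\sum_{v\to y}d^+(y)-\binom{d^+(v)}2=n^2/8+o(n^2)$. By Lemma~\ref{lem:increment}, only $o(n^2)$ of them are bad.

Let $O_j$ and $N_j$ be the sets of out- and in-neighbors of $v$ in $A_j$. If the lemma fails along some sequence of labelings and vertices, pass to a subsequence on which each $|O_j|/|A_j|$ converges to a limit $x_j$. Then $x_0+x_1+x_2=3/2$.

Each pair in $O_j\times N_{j+1}$ forms a cyclic triangle with $v$ whose third arc has color $j$. Therefore:
\begin{quote}
$(*)$ If $x_j>0$ and $x_{j+1}<1$, then all but $o(n)$ arcs from $v$ to $O_j$ have color $j-1$, and all but $o(n)$ arcs from $N_{j+1}$ to $v$ have color $j+1$.
\end{quote}

We claim that if $0<x_j<1$, then $x_{j+1}=1$ or $x_{j-1}=0$. Otherwise, by $(*)$, almost all arcs from $v$ to $O_j$ have color $j-1$, and almost all arcs from $N_j$ to $v$ have color $j$. Two such arcs cannot lie in a good triangle. But by Lemma~\ref{lem:core}, the in- and out-degrees within $A_j$ differ by $o(n)$ at each vertex. So there are $\frac12|O_j||N_j|+o(n^2)=\Omega(n^2)$ arcs from $O_j$ to $N_j$, and almost all of them form bad triangles with $v$. This proves the claim.

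Some $x_i$ lies strictly between $0$ and $1$. If $x_{i+1}=1$, then $x_{i-1}\le1/2$, and the claim for $j=i-1$ forces $x_{i-1}=0$. If $x_{i-1}=0$, then $x_{i+1}\ge1/2$, and the claim for $j=i+1$ forces $x_{i+1}=1$. So both equalities hold, and $(*)$ with $j=i+1$ gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
Using Lemma~\ref{lem:place}, extend the sets $A_i$ to a partition $V_0\cup V_1\cup V_2$ of all the vertices. Call a pair $x\in V_i$, $y\in V_j$ with $i\ne j$ \emph{wrong} unless $a(x,y)=i$ and $a(y,x)=j$. Each vertex lies in $o(n)$ wrong pairs.

Suppose $xy$ is wrong, say with $x\in V_i$ and $a(x,y)\ne i$. If $xyz$ is good, then $a(x,z)=a(x,y)\ne i$, and exactly one of $y,z$ is an out-neighbor of $x$. Now $x$ has role $i$ towards at least $n/3-o(n)$ of its out-neighbors, and towards at least $n/3-o(n)$ of its in-neighbors. So $xy$ lies in at most $n/6+o(n)$ good triples. Relabeling this one pair so that it is no longer wrong puts it in at least $n/3-o(n)$ good triples. This contradicts extremality for large $n$.

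Hence there are no wrong pairs, and every good triple is transversal or lies within one part. Write $n_1,n_2,n_3$ for the part sizes, each $n/3+o(n)$. Together with \eqref{eq:super}, we obtain $I(n)=n_1n_2n_3+\sum_iI(n_i)$.

Suppose $n_1\ge n_2+2$. By Lemma~\ref{lem:increment}, replacing $(n_1,n_2)$ by $(n_1-1,n_2+1)$ increases the right-hand side by at least
\[n_3(n_1-n_2-1)-\frac{n_1^2-n_2^2}8-O(\log n)\ \ge\ (n_1-n_2)\Bigl(\frac n{12}-o(n)\Bigr)-O(\log n)>0,\]
contrary to \eqref{eq:super}. So the partition is equitable.
\end{proof}

\section{The upper bound in every uniformity}\label{sec:upper}

Let $r(H,t)$ be the Ramsey number of a $k$-graph $H$ against $K_t^{(k)}$. Call $H$ \emph{tame} if $r(H,t)=2^{O(t\log t)}$. Empty $k$-graphs and the single edge are tame.

The \emph{half-graph} has vertex set $\{u_1,\dots,u_{k-1}\}\cup Z$ with $|Z|=k-1$. Its edges are $\{u_1,\dots,u_{k-1},z\}$ for $z\in Z$, together with $Z\cup\{u_1\}$. It is tame: its Ramsey number is at most $(t!)^{k-1}$, by Erd\H os and Hajnal \cite{EH} for $k=3$ and by Mubayi and Suk \cite{MS} in general.

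To \emph{substitute} $F$ for a vertex $v$ of $H$, replace $v$ by $|V(F)|$ copies and place $F$ on them. The following is a standard supersaturation argument, as in \cite{APS}.

\begin{lemma}\label{lem:sub}
Substituting a tame $k$-graph for a vertex of a tame $k$-graph gives a tame $k$-graph.
\end{lemma}

\begin{proof}
Let $b=|V(H)|$, $R=r(H,t)$, and $N=R^b\,r(F,t)$, and color $K_N^{(k)}$ with no blue $t$-clique. Every $R$-set contains a red $H$, so there are at least $\binom NR/\binom{N-b}{R-b}\ge(N/R)^b$ red embeddings of $H$. Some embedding of $H-v$ therefore extends in at least $N/R^b=r(F,t)$ ways. The corresponding images of $v$ contain a red $F$.
\end{proof}

In particular, iterated blowups of an edge are tame.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We find a tame $k$-graph with $s$ vertices and more than $g_k(s)$ edges, by induction on $s$. Let $s_1\le\dots\le s_k=q$ be the equitable partition of $s$. Then $q\ge k-1$ and $s_1\ge q-1$.

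If $q>k(k-2)$, start from a single edge. Substitute extremal iterated blowups of orders $s_1,\dots,s_{k-1}$ for $k-1$ of its vertices, and the $k$-graph given by induction on $q$ vertices for the last.

If $q\le k(k-2)$, start from the half-graph. Substitute an extremal iterated blowup of order $s_i$ for $u_i$, and substitute independent sets of positive sizes $q_1,\dots,q_{k-1}$, with sum $q$, for the vertices of $Z$. The result has
\[g_k(s)-g_k(q)+s_1q_1\cdots q_{k-1}\]
edges. This suffices when $q=k-1$, since then $g_k(q)=0$. Otherwise, let $p_1\le\dots\le p_k$ be the equitable partition of $q$. All its parts are smaller than $k$, so $g_k(q)=p_1\cdots p_k$. We may choose $q_i\ge p_{i+1}$ for all $i$. Since $p_1\le q/k<q-1\le s_1$, we get $s_1q_1\cdots q_{k-1}>g_k(q)$.
\end{proof}

\section{Concluding Remarks}

We expect the estimate $2^{\Theta(t\log t)}$ to hold for every $s>3$. It would follow from the next conjecture.

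\begin{conj}
For every $n$ we have $I_3(n)=g_3(n)$.
\end{conj}

By Theorem~\ref{thm:recursion}, only $n<n_0$ needs to be considered, and the first case we leave open is $n=11$. Our argument does not give a useful value of $n_0$. For moderate $n$, the number of bad triangles permitted by \eqref{eq:identity} is comparable to the part sizes, and the errors in Lemma~\ref{lem:core} can no longer be ignored. The corresponding range in \cite{AHY}, $n<700$, was handled largely by computer.

Ascoli, He, and Yu also conjectured that, for $k\in\{4,5,6\}$, an edge coloring of $K_n$ with $k$-partite color classes has at most $g_k(n)$ monochromatic copies of $K_k$. We observe that this follows from the theorem of Mubayi and Razborov. Let $a(u,v)$ be the index of the part containing $u$ in the $k$-partition belonging to the color of $uv$. Every monochromatic $K_k$ is then good.

Finally, for $k\ge4$ it would be interesting to determine the order of $\log r_k(s,g_k(s)+1;t)$ in the remaining range $k+2\le s\le k(k-2)$.

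\appendix
\section{Proofs of the palette lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:palette}]
Put $\varepsilon=1/(2g)$ and $\eta=\varepsilon/(2h)$. Select each tuple in $[2q]^h$ with distinct entries independently with probability $q^{1-h+\varepsilon}$.

Call a set of $j$ selected tuples, where $2\le j\le g$, \emph{dense} if it uses at most $j(h-1)$ different entries. The expected number of dense sets is $\sum_jO(q^{j\varepsilon})=O(q^{1/2})$.

A product of $h$ sets of size at least $q^{1-\eta}$ contains at least $q^{h(1-\eta)}/2$ tuples with distinct entries. It is missed with probability at most $\exp(-q^{1+\varepsilon/2}/2)$, and there are at most $4^{qh}$ such products. So some outcome meets every such product and has fewer than $q$ dense sets.

Delete from $[2q]$ one entry of each dense set, and restrict to $q$ of the remaining elements. Property (b) is preserved. In the incidence graph between tuples and entries, a cycle through $j\le g$ tuples would give a dense set. So any $g$ or fewer tuples have an incidence graph that is a forest. Ordering them by breadth-first search in each component gives (a).
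\end{proof}

The papers \cite{BHLW,MP} prove counting statements like Lemma~\ref{lem:count} using containers. The proof below uses the conditioning argument of Raghavendra and Tan \cite{RT}. Logarithms are natural.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $\Omega$ be the set of assignments in question, which we may assume is nonempty, and let $\phi$ now be uniform on $\Omega$. Choose independent uniform transversals $v^0,v^1,v^2,\dots\in V_1\times\dots\times V_k$. All entropies below are conditioned on these transversals.

Let $Z_r$ be the restriction of $\phi$ to the pairs meeting $v^1\cup\dots\cup v^r$. For $e=\{i,j\}\subseteq[k]$, put $X_e=\phi(v_i^0v_j^0)$ and $f_e(r)=H(X_e\mid Z_r)$. Each $f_e$ is nonincreasing with values in $[0,\log q]$. So, with $R=\lceil\sqrt M\rceil$, some $r<R$ satisfies
\[\sum_e\bigl(f_e(r)-f_e(r+1)\bigr)\le\frac{h\log q}R.\]

Every pair in $v^0$ other than the one indexed by $e$ contains a vertex $v_l^0$ with $l\notin e$. Replacing these vertices by the $v_l^{r+1}$ does not change their joint distribution with $v^0_i,v^0_j,v^1,\dots,v^r$. Hence $H(X_e\mid Z_r,(X_{e'})_{e'\ne e})\ge f_e(r+1)$. The chain rule gives
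\[\sum_eH(X_e\mid Z_r)-H\bigl((X_e)_e\mid Z_r\bigr)\le\frac{h\log q}R=o\bigl((2q)^{-h}\bigr).\]
The left-hand side is the average, over the transversals and the value of $Z_r$, of the relative entropy of the conditional law of $(X_e)_e$ with respect to the product of its marginals.

Fix such an outcome, and let $W_e$ be the set of values that $X_e$ takes with conditional probability at least $1/(2q)$. Suppose every $|W_e|\ge q^{1-\eta}$. By (b), some tuple of $\cP$ has probability at least $(2q)^{-h}$ under the product of the marginals, and probability zero under the joint law. The relative entropy is then at least $(2q)^{-h}$.

Consequently, with probability at least $1/2$, some $e$ has $|W_e|<q^{1-\eta}$. As $X_e\in W_e$ with conditional probability at least $1/2$, the entropy of that $X_e$ is at most $(1-\eta/2)\log q+\log2$. Thus
\[\sum_ef_e(r)\le(h-\eta/4)\log q+\log2.\]
Finally, $Z_r$ records at most $k^2MR$ values, so subadditivity gives
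\[\log|\Omega|\le k^2MR\log q+M^2\sum_ef_e(r)\le(h-\eta/8)M^2\log q\]
for large $M$. There are $q^{hM^2}$ assignments in all, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{APS} N. Alon, J. Pach, and J. Solymosi, Ramsey-type theorems with forbidden subgraphs, \emph{Combinatorica} 21 (2001), 155--170.
\bibitem{AHY} R. Ascoli, X. He, and H.-H. H. Yu, Polynomial-to-exponential transition in $3$-uniform Ramsey numbers, arXiv:2507.09434.
\bibitem{BHLW} H. Bai, X. Hu, K. Liu, and G. Wang, Hypergraph Ramsey numbers via oriented palette constructions, arXiv:2611.30248.
\bibitem{BL} J. Balogh and H. Luo, Tur\'an density of long tight cycle minus one hyperedge, \emph{Combinatorica} 44 (2024).
\bibitem{CFG} D. Conlon, J. Fox, B. Gunby, X. He, D. Mubayi, A. Suk, and J. Verstra\"ete, On off-diagonal hypergraph Ramsey numbers, arXiv:2404.02021.
\bibitem{CFGY} D. Conlon, J. Fox, B. Gunby, X. He, D. Mubayi, A. Suk, J. Verstra\"ete, and H.-H. H. Yu, When are off-diagonal hypergraph Ramsey numbers polynomial?, arXiv:2411.13812.
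\bibitem{CFS} D. Conlon, J. Fox, and B. Sudakov, Hypergraph Ramsey numbers, \emph{J. Amer. Math. Soc.} 23 (2010), 247--266.
\bibitem{EH} P. Erd\H os and A. Hajnal, On Ramsey like theorems. Problems and results, in \emph{Combinatorics} (Oxford, 1972), 123--140.
\bibitem{FH} J. Fox and X. He, Independent sets in hypergraphs with a forbidden link, \emph{Proc. London Math. Soc.} 123 (2021), 384--409.
\bibitem{MR} D. Mubayi and A. Razborov, Polynomial to exponential transition in Ramsey theory, \emph{Proc. London Math. Soc.} 122 (2021), 69--92.
\bibitem{MS} D. Mubayi and A. Suk, Constructions in Ramsey theory, \emph{J. London Math. Soc.} 97 (2018), 247--257.
\bibitem{MP} E. Mulrenin and C. Pohoata, On some off-diagonal hypergraph Ramsey problems, arXiv:2611.32594.
\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, \emph{Proc. SODA} (2012), 373--387.
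\end{thebibliography}

\end{document}
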